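# Cosmic Superstrings: the Instability of Frozen Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Junctions between cosmic superstrings could prevent scaling by locking the network into a static state. I prove, in the thin-string approximation, that every connected, triply periodic, static network of $(p,q)$-strings can be deformed at constant energy density into one with an unstable junction, provided it has no infinite planar supersymmetric part. The string coupling, the charges and the size of the cell are arbitrary. I also determine the elasticity of statistically homogeneous networks of $Y$-junctions with arbitrary tensions. Either there is an internal zero mode, or one sound speed vanishes in every direction. In the latter case an isotropic network of density $\rho$ has exactly the critical rigidity $\rho/6$.

**Keywords:** cosmic superstrings, $(p,q)$-bound states, $Y$-junctions, frozen networks

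## 1. Introduction

Brane inflation can leave behind Fundamental (F) strings, Dirichlet (D) strings and their $(p,q)$-bound states, joined at junctions. A scaling network of such strings remains a small fraction of the energy of the universe. A network which freezes in comoving coordinates has density $\rho\propto a^{-2}$, where $a$ is the scale factor, and eventually overtakes radiation and matter. In her review of the subject, Sakellariadou (2008) concluded that numerical experiments favoured scaling, but did not settle whether junctions can freeze a realistic network.

The evidence has remained numerical or phenomenological. Scaling is seen in field theories with junctions (Hindmarsh & Saffin 2006; Urrestilla & Vilenkin 2008), and recent simulations of $\mathbb Z_N$ strings show no sign of freezing (Yamada 2026). It is also found in averaged multi-tension models (Tye, Wasserman & Wyman 2005; Avgoustidis & Shellard 2008), of the kind which underlie current observational bounds (Raidal *et al.* 2026). Some non-Abelian networks, on the other hand, do appear to freeze (Spergel & Pen 1997).

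One may instead ask whether there is any stable state to freeze into. A frozen network is a solid (Bucher & Spergel 1999), whose stability requires a rigidity above $\rho/6$. Battye *et al.* (2005) obtained $4\rho/15$ for strings which cross straight through each other, and noted that their calculation does not cover $Y$-junctions. Battye, Chachoua & Moss (2006) treated particular wall lattices, and found the planar hexagonal lattice to be marginal. For three-dimensional networks, Alex & Grosse-Brauckmann (2017) showed that the so-called srs net minimises length in its periodic cell, and Dimitriyev *et al.* (2023) computed its non-affine response to strain. I know of no general result for three-dimensional networks with $Y$-junctions.

In what follows, I will first classify the stable junctions of $(p,q)$-strings. I will then show that a topological obstruction, the one responsible for fermion doubling on a lattice, forces periodic networks to have zero modes. This leads to the main result, Theorem 1, on the decay of frozen networks. Finally, Theorem 2 will give the elasticity of disordered networks. These results concern the stability of frozen states; they do not prove convergence to scaling.

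Throughout, strings are infinitely thin and have constant tension. Junctions are massless, long-range forces are neglected, and strings may pass through one another, since their charges are Abelian.

## 2. Cosmic superstring junctions

Consider straight segments at rest in the comoving coordinates of a spatially flat universe. An oriented segment $\alpha$, from junction $i$ to junction $j$, has tension $\mu_\alpha$ and end-to-end vector $d_\alpha=\ell_\alpha e_\alpha$, with $|e_\alpha|=1$. It pulls on $i$ with the force $f_\alpha=\mu_\alpha e_\alpha$. I denote the reversed segment by $\bar\alpha$, and the projector orthogonal to $e_\alpha$ by $P_\alpha$. A junction joins three or more segments, not all parallel, and a $Y$-junction joins exactly three. The energy is $\sum\mu_\alpha\ell_\alpha$, and the network is *static* if at every junction

$$\sum_\alpha f_\alpha=0 .\tag{2.1}$$

A $(p,q)$-string has charge and tension (Schwarz 1995)

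$$Q=\mu_{\rm F}\,(p+C_0q,\;q/g_{\rm s}),\qquad \mu=|Q|,\tag{2.2}$$

where $g_{\rm s}$ is the string coupling and $C_0$ the axion. The outgoing charges at a junction add up to zero. The junction is *supersymmetric* if

$$f_\alpha=RQ_\alpha\tag{2.3}$$

for all its strings, with one linear isometry $R:\mathbb R^2\to\mathbb R^3$ (Sen 1998). It is *unstable* if its energy decreases at first order when it is split into two junctions.

**Lemma 1.** *A static junction of any number of $(p,q)$-strings is either supersymmetric or unstable.*

*Proof.* For $r$ strings, force balance and charge conservation give

$$\sum_{\alpha<\beta}|f_\alpha+f_\beta|^2=(r-2)\sum_\alpha\mu_\alpha^2=\sum_{\alpha<\beta}|Q_\alpha+Q_\beta|^2 .$$

If the outer sums agree term by term, the forces and the charges have the same Gram matrix, which implies (2.3). Otherwise $|f_\alpha+f_\beta|>|Q_\alpha+Q_\beta|$ for some pair. Move the ends of these two strings a distance $\delta$ along $f_\alpha+f_\beta$, and join them to the old junction by a string of charge $Q_\alpha+Q_\beta$. The energy changes by

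$$\delta\,\big(|Q_\alpha+Q_\beta|-|f_\alpha+f_\beta|\big)+O(\delta^2)<0.\qquad∎$$

Suppose now that all junctions are supersymmetric. The isometries at the two ends of a segment can still differ by a rotation about the segment. If they differ, I will call the segment a *link*. Cutting all links leaves connected pieces, which I will call *webs*. Each web has a single $R$ and lies in a plane, with unit normal $\nu$. The links attached to it are its *legs*.

A transverse displacement $w_\alpha$ of the legs is *admissible* if

$$w_\alpha=t\,\nu+\gamma_\alpha\,\nu\times e_\alpha,\qquad \sum_\alpha\mu_\alpha\gamma_\alpha=0 .\tag{2.4}$$

This says that the legs stay coplanar and exert no net torque. For $r$ legs, the admissible displacements form an $r$-dimensional space. It contains the translations $w_\alpha=P_\alpha u$, and for a $Y$-junction it contains nothing else.

The next lemma shows that a web can follow an admissible displacement of any size. It uses the standard description of a planar web by a convex function (Aharony, Hanany & Kol 1998; Mikhalkin 2005).

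**Lemma 2.** *Take a finite web, with its legs extended to half-lines, and an admissible $w$. There is a continuous, piecewise linear family of connected webs, $0\le s\le1$, which starts from it, obeys (2.3) with the same $R$, and has its legs displaced by $sw_\alpha$. The number of linear pieces is at most $C$, and junction speeds are at most $C\max|w_\alpha|$, where $C$ depends only on the initial web.*

*Proof.* The term $t\nu$ is a translation, so let $t=0$.

Consider first a single junction at the origin. Order its legs anticlockwise, taking legs of equal direction in order of increasing $\gamma_\alpha$. Define

$$g_\alpha-g_{\alpha-1}=\nu\times f_\alpha,\qquad c_\alpha-c_{\alpha-1}=-\mu_\alpha\gamma_\alpha .$$

Both sequences close, by (2.1) and (2.4). The $g_\alpha$ run round a convex polygon whose sides have outward normals $e_\alpha$. Take the creases of the function $\max_\alpha(g_\alpha\cdot x+sc_\alpha)$. The unbounded creases are the displaced legs, where legs which coincide are still counted separately.

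Across any crease the gradient jumps by a vector $\nu\times R(Q_\alpha+\dots+Q_\beta)$, normal to the crease. The crease is therefore a string of charge $Q_\alpha+\dots+Q_\beta$ obeying (2.3). Charge is conserved, because the jumps around a point add up to zero. Since the polygon is two-dimensional and all $g_\alpha$ lie on its boundary, the creases form a tree. It grows out of the junction linearly in $s$.

For a general web, I need a bound on the tensions. Let $b$ be a vector in the plane. By (2.1), the sum of $|b\cdot f|$ over the strings crossing a line $b\cdot x=c$ does not depend on $c$. Hence every string obeys

$$|b\cdot f|\le\tfrac12\sum_{\rm legs}|b\cdot f_\alpha| .\tag{2.5}$$

Applied to a connected part of the web, (2.5) also shows that the strings leaving that part cannot all be parallel. When the part shrinks to a point, it thus becomes a junction in the above sense.

The sum of $r-2$ over the junctions does not increase when segments shrink to points, or when junctions open into trees. Together with (2.5) and charge quantisation, this leaves finitely many possible *types* of web, a type being a graph with its charges. For each type, the allowed junction positions and values of $s\le1$ form a closed convex polyhedron, if zero lengths are permitted.

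Suppose the family has been built up to $s_0<1$, and contract all segments of zero length. Since $\sum\mu_\alpha\gamma_\alpha=0$ and the web is connected, $\mu\gamma$ extends along a spanning tree to a flow which is conserved at every junction. Displace each segment by its value of $\gamma$, and open each junction as above. This gives webs of one type for $s$ slightly above $s_0$. Within the polyhedron of that type, move along a straight line to the largest value of $s$, and repeat. No type can be used twice, so $s=1$ is reached in boundedly many steps.

Finally, the distance from a point to a non-empty polyhedron $\{x:Ax\le y\}$ is at most a constant, depending only on $A$, times the violation of the constraints (Hoffman 1952). Here $A$ depends only on the type. The endpoint of a step $\Delta s$ can therefore be chosen within $C\,\Delta s\max|w_\alpha|$ of its starting point. ∎

## 3. Zero modes of periodic networks

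Take a connected static network, periodic under a three-dimensional lattice, with finitely many junctions in a cell of volume $V$. I will treat two cases together, and speak in both of *nodes* joined by links:

- The network has only $Y$-junctions, with arbitrary tensions. The nodes are the junctions, and every segment counts as a link.
- The network consists of $(p,q)$-strings, with supersymmetric junctions and finite webs. The nodes are the webs.

A *zero mode* is an admissible displacement of every node such that $w_\alpha=w_{\bar\alpha}$ on every link. A cell with $n$ links gives $2n$ unknowns and $2n$ conditions, so the network is a Maxwell lattice (Lubensky *et al.* 2015). Counting alone then decides nothing, for there are three-dimensional Maxwell lattices with no zero mode at any non-zero wave-vector (Baardink *et al.* 2018). Strings behave differently because their forces balance.

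I will need the tension tensor

$$T=\frac1V\sum_{\text{segments in a cell}}\mu_\alpha\ell_\alpha\,e_\alpha\otimes e_\alpha ,\qquad {\rm tr}\,T=\rho .\tag{3.1}$$

It is positive definite, since the segments of a connected triply periodic network span space.

**Proposition 1.** *There is a zero mode of Bloch form, with a real wave-vector $k$, which is not a translation of the whole network.*

*Proof.* I will identify the zero modes with the kernel of a Hermitian matrix, and then apply the argument of Nielsen & Ninomiya (1981).

*(i) Each node defines a unitary matrix.* For each leg choose $\epsilon_\alpha=(b_1+{\rm i}b_2)/\sqrt2$, with $(b_1,b_2,e_\alpha)$ a right-handed orthonormal frame, in such a way that $\epsilon_{\bar\alpha}=\epsilon_\alpha^*$. A complex transverse displacement has circular components

$$\psi_\alpha=\sqrt{\mu_\alpha}\,\epsilon_\alpha\cdot w_\alpha,\qquad \tilde\psi_\alpha=\sqrt{\mu_\alpha}\,\epsilon^*_\alpha\cdot w_\alpha ,$$

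which obey

$$|\psi_\alpha|^2+|\tilde\psi_\alpha|^2=\mu_\alpha|w_\alpha|^2,\qquad |\psi_\alpha|^2-|\tilde\psi_\alpha|^2={\rm i}f_\alpha\cdot(w_\alpha^*\times w_\alpha).\tag{3.2}$$

For an admissible displacement of a node, (2.4) gives

$$\sum_\alpha f_\alpha\cdot(w^*_\alpha\times w_\alpha)=\sum_\alpha\mu_\alpha(t\gamma_\alpha^*-t^*\gamma_\alpha)=0,$$

so $\|\psi\|=\|\tilde\psi\|$. The map $w\mapsto\psi$ is therefore injective, and hence a bijection from the admissible space onto $\mathbb C^r$. Collecting the nodes of one cell, admissibility reads $\tilde\psi=S\psi$, with $S$ unitary and independent of $k$.

*(ii) The Hermitian matrix.* Let link $\alpha$ lead from the reference cell to a node in the cell with lattice vector $n_\alpha$. For a Bloch wave the matching condition is $w_\alpha={\rm e}^{{\rm i}k\cdot n_\alpha}w_{\bar\alpha}$. Imposed for all $\alpha$, it is equivalent to

$$\tilde\psi=\Phi(k)\psi,\qquad (\Phi\psi)_\alpha={\rm e}^{{\rm i}k\cdot n_\alpha}\psi_{\bar\alpha}.$$

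The matrix $\Phi$ is Hermitian and $\Phi^2=1$. Zero modes correspond to the kernel of $\Phi-S$.

Choose $z\ne\pm1$ on the unit circle, outside the spectrum of $S$. The Cayley transform $K(U)={\rm i}(z+U)(z-U)^{-1}$ of a unitary matrix is Hermitian. Thus

$$H(k)=K(\Phi(k))-K(S)=2{\rm i}z\,(z-\Phi)^{-1}(\Phi-S)(z-S)^{-1}\tag{3.3}$$

is Hermitian and analytic on the Brillouin torus. Its kernel consists of the vectors $\varphi=(z-S)\psi$, with $\psi$ a zero mode.

*(iii) Small wave-vectors.* Let $\psi$ describe a translation by $u\in\mathbb C^3$, and put $\Phi_0=\Phi(0)$. Then $\varphi=(z-\Phi_0)\psi$. The first-order change of $H$ is $2{\rm i}z(z-\Phi_0)^{-1}\delta\Phi\,(z-\Phi_0)^{-1}$. Using $(z^*-\Phi_0)^{-1}(z-\Phi_0)=-z\Phi_0$, one finds

$$\langle\varphi,\delta H\varphi\rangle=-2{\rm i}\langle\Phi_0\psi,\delta\Phi\,\psi\rangle=-2\sum_\alpha(k\cdot n_\alpha)|\psi_\alpha|^2 .$$

Pair $\alpha$ with $\bar\alpha$, note that $\psi_{\bar\alpha}=\tilde\psi_\alpha$, and use (3.2). Moreover $\sum_{\rm links}(k\cdot n_\alpha)f_\alpha=VTk$, because the positions of the junctions within a cell cancel from (3.1), by (2.1). Hence

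$$\langle\varphi,H(k)\varphi\rangle=-2{\rm i}V\,(Tk)\cdot(u^*\times u)+O(k^2).\tag{3.4}$$

*(iv) The obstruction.* Suppose the proposition is false. Then $H(k)$ is invertible for $k\neq0$, and its kernel at $k=0$ consists of the three translations. Its positive and negative eigenspaces form two vector bundles over the torus with a small ball around $k=0$ removed. By Stokes' theorem, both have zero Chern number on the sphere bounding that ball.

The eigenvalues which are non-zero at $k=0$ contribute nothing to these Chern numbers, since their positive and negative eigenspaces extend over the ball. The remaining three are governed by the form (3.4), which has signature $(+,0,-)$ in every direction. Degenerate perturbation theory gives a positive and a negative eigenvalue of order $|k|$, and a smaller one between them.

Deform $T$, and the scalar product on the translations, to the identity. The signature is unchanged along the way, and the two outer eigenvectors become the circular polarisations transverse to $k$. These form the tangent bundle of the sphere and its conjugate, with Chern numbers $\pm2$.

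The middle eigenvalue does not vanish on the sphere, so it has one sign there. The bundle of the opposite sign contains just one of the three eigenvectors, an outer one, and has Chern number $\pm2$. This is a contradiction. ∎

## 4. Decay of frozen string/superstring networks

By a *slide* I mean a continuous family of static networks in which all displacements are uniformly bounded and the mean energy density is constant. Segments may shrink away or appear during a slide. Since every member of the family is in equilibrium, there is never a restoring force.

**Theorem 1.** *Consider a connected, triply periodic, static network.*

*(a) If it has only $Y$-junctions, with arbitrary tensions, it admits a slide in which a segment shrinks to zero length.*

*(b) Suppose it consists of $(p,q)$-strings, with junctions of any order, and has no infinite web. Then either it has an unstable junction, or it admits a slide which ends in a network with one.*

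*Proof.* In (b), Lemma 1 allows me to assume that all junctions are supersymmetric. In both parts, take the real part of the mode of Proposition 1, and displace the line of every link by $sw_\alpha$. The nodes follow, rigidly in (a) and by Lemma 2 in (b). The network stays static as long as all links have positive length.

*The energy density is constant.* Take a finite set of nodes, and cut the links leaving it at their midpoints $y_\alpha$. By (2.1), the enclosed energy $\sum f\cdot d$ equals $\sum_{\rm cut}f_\alpha\cdot y_\alpha$. These forces are constant and the $y_\alpha$ move by bounded amounts. The energy in a large ball thus changes only by a surface term.

*A link collapses.* Suppose first that the complex mode acts on each node as a translation $u_i$, as it always does in (a). Move the nodes rigidly. The copy of link $\alpha$ in cell $n$ then has length

$$\ell_\alpha+s\,{\rm Re}\,(\delta_\alpha{\rm e}^{{\rm i}k\cdot n}),\qquad \delta_\alpha=e_\alpha\cdot(u_j-u_i).$$

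The $\delta_\alpha$ do not all vanish, since the network is connected and the mode is not a uniform translation. Take the link with the largest $|\delta_\alpha|/\ell_\alpha$, and choose the phase of the mode so that $\delta_\alpha<0$. This link collapses at $s_*=\ell_\alpha/|\delta_\alpha|$, and none collapses earlier. This proves (a).

Suppose instead that the mode does not act as a translation on some web. Choose its phase so that the same holds for its real part. The lattice vectors with ${\rm e}^{{\rm i}k\cdot n}$ close to 1 have positive density. On a positive density of webs, therefore, $w$ stays a definite distance from the translations.

If a web has diameter $D_0$ at $s=0$ and $D_1$ at $s=1$, its legs pass within these distances of a common point. Hence $|w_\alpha-P_\alpha u|\le D_0+D_1$ for some $u$ and all legs. Multiplying the mode by a large constant thus makes the mean diameter of the webs at $s=1$ as large as one wishes. The same is true of their energy, since they are connected and tensions are bounded below. The total energy density is constant, so some link length must reach zero before $s=1$.

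By the speed bound of Lemma 2, the infimum of the link lengths is continuous in $s$. Let $s_*$ be its first zero. If the infimum is not attained there, take copies of one link whose lengths at $s_*$ tend to zero, and translate each back to the reference cell. The translated families are slides of the same initial network. They have bounded speeds and, for each web, boundedly many pieces and types. A diagonal subsequence therefore converges to a slide. In this slide all links are positive for $s<s_*$, and one collapses at $s_*$.

*The resulting junction is unstable.* Let $X$ be the maximal connected set of segments which contains this link and shrinks to a point at $s_*$. It is finite, since displacements are bounded. Suppose that the resulting junction is supersymmetric, with isometry $R$.

Just before $s_*$, with any segments of zero length contracted, consider $h_\alpha=f_\alpha-RQ_\alpha$. This quantity is conserved at each junction of $X$, and vanishes on the strings leaving $X$. Summation by parts gives

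$$0=\sum_{\alpha\in X}h_\alpha\cdot d_\alpha=\sum_{\alpha\in X}\ell_\alpha\,(\mu_\alpha-e_\alpha\cdot RQ_\alpha).$$

Each term is non-negative, because $|RQ_\alpha|=\mu_\alpha$. Hence $f_\alpha=RQ_\alpha$ throughout $X$, and all junctions of $X$ have the same isometry. This is impossible, since $X$ contains a link. By Lemma 1 the junction is unstable. ∎

The reconnection probability does not enter, since the instability occurs among strings which are already joined. If there is an infinite web, Proposition 1 and Lemma 2 can be applied with single junctions as nodes. They still give a non-trivial slide, but I have not shown that it ends in an unstable junction.

### (a) Localised perturbations

Battye, Chachoua & Moss (2006) stressed that zero modes of infinite extent need not give rise to localised soft modes. Here $\det H(k)$ is real and analytic, so whenever it changes sign the zero modes fill a surface in $k$-space. This is enough for localisation.

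**Proposition 2.** *In case (a) of Theorem 1, suppose that the wave-vectors of the zero modes include a piece of smooth surface. Then a segment can be made arbitrarily short, at arbitrarily small total energy cost, by moving finitely many junctions.*

*Proof.* Take a compact piece of the surface, away from $k=0$. To each $k$ within a distance $\eta$ of it, assign a normalised zero mode of the nearest point of the piece, and form the Bloch wave with wave-vector $k$. The differences $\Delta_\alpha=u_j-u_i$ have transverse parts $O(\eta)$. Since the network is connected and $k$ stays away from zero, some longitudinal part is bounded below in modulus.

Restrict to a set of wave-vectors, of volume of order $\eta$, on which this happens for the same segment. Choose the phases so that this segment shortens. Average the waves over the set and take the real part. The segment shortens by an amount bounded below, while Parseval's identity gives $\sum|P_\alpha\Delta_\alpha|^2=O(\eta)$. Both properties survive truncation to a large finite set of junctions.

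Rescale by a bounded factor so that $\min_\alpha(1+e_\alpha\cdot\Delta_\alpha/\ell_\alpha)=\varepsilon$. The linear term in the energy vanishes by (2.1), and the cost is

$$\sum\mu_\alpha\big[\,|d_\alpha+\Delta_\alpha|-e_\alpha\cdot(d_\alpha+\Delta_\alpha)\big]\le\sum\frac{\mu_\alpha|P_\alpha\Delta_\alpha|^2}{2\varepsilon\ell_\alpha}=O(\eta/\varepsilon).$$

By convexity this is not exceeded at intermediate amplitudes. Let $\eta\to0$, and then $\varepsilon\to0$. ∎

### (b) An example

Take charges with $Q_1+Q_2+Q_3=0$ which form an acute triangle. The strings $(1,0)$, $(-1,1)$ and $(0,-1)$ do so for $g_{\rm s}\le1$ and $0<C_0<1$. There is then a positive diagonal matrix $D$ such that

$$f_1=D(0,1,-1),\qquad f_2=D(-1,0,1),\qquad f_3=D(1,-1,0)$$

have lengths $|Q_j|$. Let $r_j$ be the rotation by $\pi$ about the $j$th axis. Label the junctions by $g\in\{1,r_1,r_2,r_3\}$, and join a junction $g$ to a junction $gr_j$ by the vector $gf_j$, in suitable units. This generates a stretched srs net.

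The net is bipartite, so charges $\pm Q_j$ can be assigned alternately. Translation by $2D(1,1,1)$ reverses all charges, so there is no net flux. Neighbouring junctions have different isometries, and every segment is a link.

Write the displacement of a junction $g$ at $x$ as $Dg\,y_g\,{\rm e}^{{\rm i}k\cdot x}$, and define $(A_jy)_g={\rm e}^{{\rm i}k\cdot gf_j}y_{gr_j}$, so that $A_j^2=1$. In terms of the Cartesian components $y^j\in\mathbb C^4$, a zero mode obeys

$$A_1y^1=y^1,\qquad A_1(y^2+y^3)=-(y^2+y^3),$$

and cyclic permutations. With $\sigma=y^1+y^2+y^3$, these are equivalent to $2y^j=(1+A_j)\sigma$ and $(1+A_1+A_2+A_3)\sigma=0$. Setting $\kappa=Dk$ and $c_j=\cos2\kappa_j$, one finds

$$\begin{aligned}\det(1+A_1+A_2+A_3)&=4\,(1-c_1^2-c_2^2-c_3^2+2c_1c_2c_3)\\&=16\sin(\kappa_1+\kappa_2+\kappa_3)\sin(\kappa_2+\kappa_3-\kappa_1)\sin(\kappa_3+\kappa_1-\kappa_2)\sin(\kappa_1+\kappa_2-\kappa_3).\end{aligned}$$

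The smallest box compatible with the charges has eight junctions and admits two wave-vectors. At $\kappa=0$ the only zero modes are the translations, and at $\kappa=(\pi/2,0,0)$ there are none. In that box the junction positions are thus a strict minimum of the energy, up to translations. In infinite space the same network has four families of planes of zero modes, and Proposition 2 applies. Freezing observed in a periodic box can therefore be an artefact of the box.

## 5. Cosmological consequences

A network formed in the early universe would be disordered. Consider then a connected static network of $Y$-junctions which is statistically homogeneous and ergodic, with a finite density of junctions. Assume that lengths and tensions lie between positive bounds, and that junction angles stay away from $0$ and $\pi$. No tension law is assumed, so strings in a warped throat are included.

Let $\langle\cdot\rangle$ denote a sum over segments per unit volume, and put

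$$T=\langle\mu\ell\,e\otimes e\rangle,\qquad M=\langle\mu\ell P\rangle=\rho\,\mathbb 1-T .$$

Impose a displacement gradient $F$, and let the junctions relax by a statistically homogeneous displacement $\chi$ of finite mean square. To second order, the energy per unit initial volume is $\rho+{\rm tr}(FT)+W(F)$, where

$$W(F)=\inf_\chi\ \Big\langle\frac{\mu}{2\ell}\,\big|P(Fd+\chi_j-\chi_i)\big|^2\Big\rangle .\tag{5.1}$$

An *internal zero mode* is a non-constant displacement of this kind with $P(\chi_j-\chi_i)=0$ on every segment.

**Theorem 2.** *Let $m(F)=\langle(\mu/\ell)\,d\times Fd\rangle$. Then*

$$W(F)\ge\tfrac12\,m\cdot M^{-1}m,\tag{5.2}$$

*with equality for all $F$ unless the network has an internal zero mode.*

*Proof.* Consider homogeneous vector fields on segments, with $v_\alpha\perp e_\alpha$ and $v_{\bar\alpha}=-v_\alpha$, and the scalar product $(v,v')=\langle(\mu/\ell)\,v\cdot v'\rangle$. Then $2W$ is the squared distance from $PFd$ to the subspace of fields $P(\chi_j-\chi_i)$. Summation by parts, which homogeneity permits, shows that the orthogonal complement of this subspace consists of the fields obeying

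$$\sum_\alpha(\mu_\alpha/\ell_\alpha)\,v_\alpha=0\tag{5.3}$$

at every junction. Hence $W=\sup\,[(v,PFd)-\tfrac12(v,v)]$ over the solutions of (5.3).

At one $Y$-junction, (5.3) imposes three independent conditions on six unknowns. By (2.1), $v_\alpha=\omega\times d_\alpha$ is a solution for every vector $\omega$. This family is three-dimensional, so it contains all solutions. Thus $v_\alpha=\omega_i\times d_\alpha$ for a unique homogeneous field $\omega_i$, which has finite mean square by the assumed bounds.

The condition $v_{\bar\alpha}=-v_\alpha$ now reads $(\omega_j-\omega_i)\times d_\alpha=0$. In other words, $\omega$ is itself a zero mode. For constant $\omega$ one has $(v,PFd)=\omega\cdot m$ and $(v,v)=\omega\cdot M\omega$, and maximising gives (5.2). If there is no internal zero mode, every such $\omega$ is constant over the network, and by ergodicity it is not random. Equality follows. ∎

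Suppose there is no internal zero mode. The elasticity then depends on the network only through $T$. Long waves are described by the continuum Lagrangian $\frac12\dot u\cdot M\dot u-W(\nabla u)$, since only transverse motion of a string carries kinetic energy. For polarisation $\xi$ and wave-vector $k$ one has $m=Tk\times\xi$, and the frequencies obey

$$\Omega^2M\xi=-Tk\times M^{-1}(Tk\times\xi).$$

The solutions are

$$\Omega^2=0\quad(\xi\parallel Tk),\qquad\qquad \Omega^2=\frac{Tk\cdot M\,Tk}{\det M}\quad(\text{twice}).\tag{5.4}$$

One sound speed vanishes in every direction.

If the stress is isotropic, $T=\rho\mathbb 1/3$, then $W$ vanishes for symmetric $F$. A volume-preserving shear $\mathbb 1+F=\exp E$, with $E$ symmetric and traceless, costs only ${\rm tr}(FT)=(\rho/6)\,{\rm tr}E^2$ at second order. The rigidity, which is the coefficient of ${\rm tr}E^2$, and the transverse and longitudinal sound speeds are therefore

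$$\mathcal R=\frac\rho6,\qquad c_\perp^2=\frac14,\qquad c_\parallel^2=0 .\tag{5.5}$$

As a check, setting $\chi=0$ in (5.1) for isotropically distributed strings adds $(\rho/10)\,{\rm tr}E^2$. This reproduces the rigidity $4\rho/15$ of Battye *et al.* (2005), for which $c_\perp^2=2/5$ and $c_\parallel^2=1/5$. The relaxation of $Y$-junctions removes the whole of that margin of stability. Such a network has no elastic resistance to long-wavelength compression, so it cannot be the smooth solid component envisaged by Bucher & Spergel (1999).

Let me add an estimate, based on linear theory, of the effect of expansion. The amplitude of a zero mode obeys $s''+2(a'/a)s'=0$ in conformal time $\tau$. An initial velocity $v_0$ at $\tau_0$ gives a total comoving displacement $v_0\tau_0$ in the radiation era, and $v_0\tau_0/3$ in the matter era. Velocities of order $\ell/\tau_0$ thus change segment lengths by order unity. This is the ratio of the mesh size to the horizon, which tends to zero for a frozen network.

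## 6. Conclusions

The concern that junctions may freeze a cosmic superstring network presupposes a stable static state. I have shown that, among connected triply periodic networks without infinite supersymmetric webs, no state is protected by an energy barrier. Each either has an unstable junction or can reach one through equilibria of the same energy density. This holds for the whole $(p,q)$ spectrum and for any reconnection probability. Disordered networks of $Y$-junctions, whatever their tensions, have either an internal zero mode or a vanishing sound speed in every direction.

Three questions remain open. Theorem 1(b) has not been extended to infinite webs or to non-periodic networks. Its proof uses the tension law (2.2), so it does not exclude stable junctions of four or more strings in a warped throat. Finally, the absence of a barrier does not give a rate of decay, which a proof of scaling would require.

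## References

Aharony, O., Hanany, A. & Kol, B. 1998 *J. High Energy Phys.* 01, 002.

Alex, J. & Grosse-Brauckmann, K. 2017 Periodic Steiner networks minimizing length. arXiv:1705.02471.

Avgoustidis, A. & Shellard, E. P. S. 2008 Velocity-dependent models for non-Abelian/entangled string networks. arXiv:0705.3395.

Baardink, G., Souslov, A., Paulose, J. & Vitelli, V. 2018 *Proc. Natl Acad. Sci. USA* **115**, 489.

Battye, R. A., Carter, B., Chachoua, E. & Moss, A. 2005 Rigidity and stability of cold dark solid universe model. arXiv:hep-th/0501244.

Battye, R. A., Chachoua, E. & Moss, A. 2006 Elastic properties of anisotropic domain wall lattices. arXiv:hep-th/0512207.

Bucher, M. & Spergel, D. N. 1999 *Phys. Rev.* D **60**, 043505.

Dimitriyev, M. S., Feng, X., Thomas, E. L. & Grason, G. M. 2023 Non-affinity of liquid networks and bicontinuous mesophases. arXiv:2311.07544.

Hindmarsh, M. & Saffin, P. M. 2006 Scaling in a SU(2)/$\mathbb Z_3$ model of cosmic superstring networks. arXiv:hep-th/0605014.

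Hoffman, A. J. 1952 *J. Res. Natl Bur. Stand.* **49**, 263.

Lubensky, T. C., Kane, C. L., Mao, X., Souslov, A. & Sun, K. 2015 Phonons and elasticity in critically coordinated lattices. arXiv:1503.01324.

Mikhalkin, G. 2005 *J. Am. Math. Soc.* **18**, 313.

Nielsen, H. B. & Ninomiya, M. 1981 *Nucl. Phys.* B **185**, 20.

Raidal, J., Avgoustidis, A., Copeland, E. & Moss, A. 2026 CMB anisotropies from cosmic (super)strings in light of ACT DR6. arXiv:2602.18272.

Sakellariadou, M. 2008 Cosmic superstrings. *Phil. Trans. R. Soc.* A **366**, 2881.

Schwarz, J. H. 1995 *Phys. Lett.* B **360**, 13.

Sen, A. 1998 String network. arXiv:hep-th/9711130.

Spergel, D. & Pen, U.-L. 1997 *Astrophys. J.* **491**, L67.

Tye, S.-H. H., Wasserman, I. & Wyman, M. 2005 *Phys. Rev.* D **71**, 103508.

Urrestilla, J. & Vilenkin, A. 2008 *J. High Energy Phys.* 02, 037.

Yamada, M. 2026 Formation and scaling of $\mathbb Z_N$ strings for global ${\rm SU}(N)/\mathbb Z_N$ symmetry. arXiv:2607.21701.
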